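\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{Navigation strategies for fractional Brownian motion on the sphere: Collapse by curvature and loss of memory in the body frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous theory of the geodesic random walk on $\mathbb{S}^2$ whose steps, of size $\eps$, are fractional Gaussian noise with Hurst exponent $H$, read in a chosen frame (the \emph{navigation strategy}). For $H<1/2$, every frame pinned to the sphere generates a drift whose divergence is minus one half of the curvature. Hence no pinned frame gives the uniform distribution as $\eps\to0$, and for generic frames the stationary distribution \emph{collapses onto a set of zero area}. For spherical coordinates we find the limit law of the polar angle. It is Gaussian with variance $2^{2H-1}\Gamma(2H+1)\eps^{2-4H}$ if $H<1/2$, and is given by an exit probability of fractional Brownian motion if $H>1/2$. In the Frenet-Serret frame, by contrast, the walk converges to \emph{ordinary} Brownian motion for every $H$. Its stationary distribution is exactly uniform on every closed oriented surface and in planar domains with specular walls, which proves a conjecture of Vald\'es G\'omez and Sevilla. For both classes of strategies, time averages converge to ensemble averages.
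\end{abstract}

\maketitle

Tracers in membranes and other crowded media often move on curved surfaces, with displacements that stay correlated for long times \cite{HF}. The standard model of such correlations is fractional Brownian motion (fBm) \cite{MvN}. On a curved surface the model is incomplete until one specifies how directions at different points are compared, that is, the frame in which the noise acts.

Vald\'es G\'omez and Sevilla \cite{VS} found by simulation that this choice changes the stationary state. In the frame of spherical coordinates, particles gather near the equator for $H<1/2$ and near the poles for $H>1/2$, and single trajectories appear nonergodic. In the Frenet-Serret frame the uniform distribution is reached, at a rate that depends on $H$. From these two examples the authors inferred that pinned frames break equilibrium and body frames restore it. They also conjectured that a body frame removes the accumulation and depletion seen near reflecting walls in flat space \cite{WV,Gug,Vojta}.

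To our knowledge these statements have remained numerical. General ergodic theorems for fractional noise \cite{Hairer,Varvenne} do not identify the stationary law. Fractional motions on Lie groups \cite{BC,Cont}, and active particles whose heading angle is an fBm \cite{GS}, obey different dynamics. It is known that correlated noise in a discrete recursion produces a drift \cite{GM,Kelly}, and that the Euler scheme for $H<1/2$ requires a correction term \cite{LT}. What this drift does to the stationary state on a curved surface, where frames have singularities, appears not to have been determined.

In this article we prove the dichotomy of Ref.~\cite{VS} and obtain the limit laws on both sides of it. We extend the equilibrium side to general surfaces and domains with walls and, for $H<1/2$, the nonequilibrium side to all pinned frames.

Let $\xi_n=\xi_n^1+i\xi_n^2$, $n\in\mathbb Z$, where $\xi^1,\xi^2$ are the unit-time increments of two independent copies of the standard fBm $B_H$. Each has covariance $\gamma(k)=\frac12(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H})$ and spectral density
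\begin{equation}\label{spec}
\hat\gamma(\lambda)=c_H|1-e^{i\lambda}|^2\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-2H-1}
\end{equation}
on $[-\pi,\pi]$, with $c_H=\Gamma(2H+1)\sin(\pi H)/2\pi$. Multiplication by $i$ rotates tangent vectors by $\pi/2$. The updating rule is
\begin{equation}\label{rule}
x_{n+1}=\exp_{x_n}(\eps\,\xi_n u_n),
\end{equation}
where $u_n$ is a unit tangent vector at $x_n$ and the initial state is deterministic. The sphere has unit radius. In the units of Ref.~\cite{VS}, with radius $r$ and time step $\Delta t$,
\begin{equation}\label{units}
\eps^2=2D_H\Delta t^{2H}/r^2 .
\end{equation}
The projection algorithm used there realizes \eqref{rule} for steps shorter than $\pi/2$; we use the geodesic step for all lengths.

A \emph{pinned} strategy on $\mathbb S^2$ has $u_n=e_1(x_n)$, where the unit field $e_1$ is smooth outside a finite set $Z$ of defects and arbitrary on $Z$. We put $e_2=ie_1$. In the \emph{Frenet-Serret} strategy the heading is the tangent to the trajectory: $u_{n+1}$ is the unit tangent at the end of the $n$th step. Thus the particle turns by $\arg\xi_n$ and then advances by $\eps|\xi_n|$.

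The Frenet-Serret strategy makes sense on any closed connected oriented surface $M$. We also allow $M$ to be the closure of a bounded connected Lipschitz domain in the plane. There we require the advance by any given length to preserve the Liouville measure (area times uniform heading), and to be free motion when the segment lies in the interior apart from its initial point. Specular reflection in a piecewise smooth billiard table is an example. Another is the rule that cancels a forbidden advance and reverses the heading.

We write $\|\cdot\|_p$ for the $L^p$ norm. We use two standard facts \cite{Bog}: Gaussian concentration for Lipschitz functions, and the equivalence of all $L^p$ norms, $p<\infty$, on Gaussian polynomials of bounded degree.

\paragraph*{Stationary state and time averages.-}
Let the state $X_n$ be $x_n$ for a pinned strategy and $(x_n,u_n)$ for the Frenet-Serret one.

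\begin{theorem}\label{T1}
For either class of strategies, every $H\in(0,1)$ and every $\eps>0$, the law of $X_n$ converges in total variation to a law $\mu_\eps$ that does not depend on $X_0$. For bounded measurable $f$,
\begin{equation}\label{erg}
\frac1n\sum_{k<n}f(X_k)\to\int f\,d\mu_\eps\quad\text{almost surely.}
\end{equation}
For the Frenet-Serret strategy, with or without walls, $\mu_\eps$ is the normalized Liouville measure. In particular the stationary position is uniform on $M$.
\end{theorem}

The proof extracts from the noise a part that is independent from block to block. For $H<1/2$ the spectrum vanishes at the origin, so we take this part to have zero sum in each block. Fix $m\ge2$ and let $\mathcal E=\{z\in\mathbb C^m:\sum_k z_k=0\}$. For a sequence $\eta$, write $\eta^{(j)}=(\eta_{jm},\dots,\eta_{jm+m-1})$.

\begin{lemma}\label{L1}
One can write $\xi=\eta+w$, with $\eta$ and $w$ independent centered Gaussian sequences, so that the $w^{(j)}$ are independent copies of a nondegenerate isotropic Gaussian on $\mathcal E$, and $(\eta^{(j)})$ is stationary and ergodic. Given $\delta>0$, let $\mathcal N(n,n')$ count the blocks inside $[n,n')$ with $|\eta^{(j)}|<\delta$. For every $\vartheta\in(0,1)$ there are $C,c>0$ such that
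\begin{equation}\label{good}
\E\,\vartheta^{\mathcal N(n,n')}\le Ce^{-c(n'-n)^\beta},\quad\beta=\min(1,2-2H).
\end{equation}
\end{lemma}

\pf By \eqref{spec}, $\hat\gamma(\lambda)\ge c|1-e^{i\lambda}|^2$. Let $P$ be the orthogonal projection onto zero-sum vectors of length $m$. For finitely supported real $a$,
\[
\mathrm{Var}\sum_n a_n\xi^1_n\ge c\sum_n(a_{n+1}-a_n)^2\ge c'\sum_j|Pa^{(j)}|^2 .
\]
Give each component of $w$ the covariance $c'P$ in each block, and give $\eta$ the remaining covariance, which is nonnegative. The covariances of $\eta$ tend to zero at large lags, so its block sequence is ergodic.

The sum of $(1-|\eta^{(j)}|/\delta)_+$ over the $J$ blocks in $[n,n')$ is at most $\mathcal N$. It has mean $pJ$ with $p>0$, and Lipschitz constant at most $\sqrt J/\delta$. The covariance matrix of these blocks has norm at most $\sum_{|k|<mJ}|\gamma(k)|\le CJ^{1-\beta}$. Gaussian concentration gives $\Prob(\mathcal N\le pJ/2)\le e^{-cJ^\beta}$, and \eqref{good} follows.\eop

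Let $\Psi(X;z)$ be the state reached from $X$ after $m$ steps with noise values $z\in\mathbb C^m$.

\begin{lemma}\label{L2}
There are $m$, $\delta>0$, $c\in(0,1)$ and a probability measure $\nu$ such that the law of $\Psi(X;y+w^{(0)})$ dominates $c\nu$ for all $X$ and all $y\in\mathbb C^m$ with $|y|<\delta$.
\end{lemma}

\pf In both cases let the initial pair $X=(x,u)$ range over all unit tangent vectors, a compact set. It suffices to find a target $X_*$ and, for each $X$, a point $z\in\mathcal E$ with three properties: $\Psi(X;z)=X_*$; $\Psi$ is smooth near $(X,z)$; and $z\mapsto(\Psi,\sum_kz_k)$ is a submersion there. Indeed, the restriction of $\Psi(X;\cdot)$ to $\mathcal E$ is then a submersion. By the inverse function theorem with parameters, the law of $\Psi(X';y+w^{(0)})$ dominates a fixed multiple of volume on a fixed neighborhood of $X_*$, for all $(X',y)$ near $(X,0)$. Compactness gives the claim.

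\emph{Pinned frame.} Take $m=5$ and $X_*=o\notin Z$. Choose $p\notin Z\cup\{\pm x,\pm o\}$, and let the first two steps follow shortest arcs $x\to p\to o$. Then $\eps|z_1+z_2|<2\pi$. Let the last three steps have length $2\pi$, so that each returns to its starting point, with directions chosen to make $\sum_k z_k=0$. They are not collinear, because a collinear triple has a sum of length $2\pi$ or $6\pi$. Varying their directions therefore moves the sum with rank two and fixes the endpoint. Varying $z_2$ moves the endpoint with rank two.

\emph{Frenet-Serret frame.} Fix $X_*$ over an interior point. Join $x$ to it by a geodesic polygon with $k\ge2$ short sides and the prescribed final heading. If there are walls, take the polygon in the interior, with its first side inside an interior cone when $x$ is on the wall. Nearby polygons starting in $M$ then also avoid the wall, so $\Psi$ agrees with the smooth free motion. By compactness and subdivision, $k$ can be taken independent of $X$. The final state depends submersively on the turns and side lengths, since the last two vertices can be moved freely.

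Describe a step by its length and turning angle. Replace each side $(\ell,\alpha)$ by the four steps
\[
(0,\alpha-a),\quad(\ell',a),\quad(0,-\pi),\quad(\ell-\ell',\pi).
\]
Their net motion is that of the original side, whatever $a$ and $\ell'$ are. Their contribution to $\eps\sum z_k$ is $\ell'e^{ia}-(\ell-\ell')$. At $a=0$, $\ell'=\ell/2$ this vanishes and has rank two in $(a,\ell')$. So $(\Psi,\sum z_k)$ is a submersion in the angles and the nonzero lengths. By the implicit function theorem the zero lengths can be made slightly positive while keeping the value $(X_*,0)$. Polar coordinates are then regular, and we obtain the required $z$ with $m=4k$.\eop

\noindent\emph{Proof of Theorem \ref{T1}.} Given $\eta$, the states at the ends of blocks form a Markov chain. By Lemma \ref{L2}, each block counted by $\mathcal N$ contracts total variation by $\vartheta=1-c$. Since $\xi$ is stationary, $X_n$ has the law at time $0$ of the walk started at time $-n$. Two walks started at or before $-n$, from any states, have laws at time $0$ within $\E\vartheta^{\mathcal N(-n,0)}$ of each other. By \eqref{good}, the laws converge to a common limit $\mu_\eps$.

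Likewise, given $\eta$, the law at time $k$ has a limit $\pi_k^\eta$ as the starting time tends to $-\infty$. The sequence $\pi_k^\eta(f)$ is stationary and ergodic under block shifts, and each term has mean $\mu_\eps(f)$. It differs from $\E[f(X_k)|\eta]$ by $O(\vartheta^{\mathcal N(0,k)})$. Birkhoff's theorem thus gives \eqref{erg} for the conditional means. The conditional covariance of $f(X_k)$ and $f(X_l)$ is $O(\vartheta^{\mathcal N(k,l)})$, so the average of $f(X_k)-\E[f(X_k)|\eta]$ has second moment $O(1/n)$. It tends to zero almost surely along squares, and hence along all $n$ by boundedness.

Finally, each Frenet-Serret step preserves the Liouville measure for every value of the noise. If $X_0$ is drawn from this measure independently of $\xi$, every $X_n$ has the same law. This identifies $\mu_\eps$.\eop

\paragraph*{The Frenet-Serret frame: Ordinary diffusion for every $H$.-}
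The body frame removes the memory from the large-scale motion as well as from the stationary state.

\begin{theorem}\label{T2}
On a closed connected oriented surface, for every $H\in(0,1)$, the Frenet-Serret walk $(x_{\lfloor t/\eps^2\rfloor})_{t\ge0}$ converges in law, as $\eps\to0$, to Brownian motion with generator $\frac12\Delta$.
\end{theorem}

\pf Let $U_n$ be the parallel transport of $u_0$ along the trajectory. The $n$th step is $\eps v_nU_n$, where
\[
v_n=h_n\xi_n,\qquad h_n=\prod_{0\le k<n}\xi_k/|\xi_k| .
\]
The rotation $\xi\mapsto e^{i\alpha}\xi$ preserves the law of the noise. Say that a random variable has \emph{charge} $\ell$ if this rotation multiplies it by $e^{i\ell\alpha}$. Variables of different charges are orthogonal. Since $v_n$ has charge $n+1$,
\begin{equation}\label{white}
\E[\bar v_nv_k]=2\delta_{nk}\qquad\text{for every }H .
\end{equation}
(A similar averaging over a frequency is used in Ref.~\cite{PW}.) We now combine Gordin's martingale approximation \cite{Gordin} with a perturbed test function \cite{Kushner}.

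Let $\mathcal F_n=\sigma(\xi_k:k<n)$. Apply Lemma \ref{L1} with $m=2$, so that $w^{(j)}=(\zeta_j,-\zeta_j)$ with $\zeta_j$ rotation invariant. Condition on $\eta$ and on $(w_l)_{l<0}$. The conditional mean of $v_k$ factorizes over blocks. Each block in $[0,k)$ contributes $g(\eta^{(j)})$, where
\[
g(y)=\E\,\frac{(y_1+\zeta_0)(y_2-\zeta_0)}{|y_1+\zeta_0|\,|y_2-\zeta_0|}.
\]
This function is continuous, $|g|\le1$ and $g(0)=0$. For small $\delta$ the product of these factors thus has modulus at most $2^{-\mathcal N(0,k)}$. The last block contributes at most the conditional mean of $|\xi_k|$. By \eqref{good} and H\"older's inequality, $\sum_{k\ge0}\|\E[v_k|\mathcal F_0]\|_p<\infty$ for all $p$.

With $T$ the shift of the noise, we have $v_{n+k}=h_n(v_k\circ T^n)$. Therefore
\[
\chi_n=\sum_{k\ge n}\E[v_k|\mathcal F_n]=h_n(\chi_0\circ T^n)
\]
is bounded in every $L^p$, and $d_n=v_n+\chi_{n+1}-\chi_n$ is a martingale difference.

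For smooth $f$ put $f_n=f(x_n)+\eps\,df(\chi_nU_n)$ and $v_n'=v_n/2+\chi_{n+1}$. Taylor expansion along the step gives, in every $L^p$,
\begin{multline}\label{ptf}
f_{n+1}-f_n=\eps\,df(d_nU_n)\\+\eps^2\,\mathrm{Hess}f(v_nU_n,v'_nU_n)+O(\eps^3).
\end{multline}
Burkholder's inequality yields $\|f(x_{n+N})-f(x_n)\|_4\le C(\eps\sqrt N+\eps^2N)$. Applied to the coordinates of an embedding of $M$, this gives tightness with continuous limits.

Splitting the Hessian into its trace and traceless parts,
\[
\mathrm{Hess}f(vU,v'U)=\tfrac12\Delta f\,\mathrm{Re}(\bar vv')+\mathrm{Re}[A(U)vv'],
\]
with $A$ smooth. The sequence $\bar v_nv_n'$ is stationary and ergodic. By \eqref{white} its mean is $1+\sum_{k\ge1}\E[\bar v_0v_k]=1$.

Next, $v_nv_n'=h_n^2(a\circ T^n)$ with $a=v_0v_0'\in L^2$. Expand $a=\sum_\ell a_\ell$ in charges. For fixed $\ell$ the variables $h_n^2(a_\ell\circ T^n)$ have distinct charges $2n+\ell$, so an average of $N$ of them has norm $\|a_\ell\|_2/\sqrt N$. Truncating the expansion shows that averages of $v_nv_n'$ over $N$ consecutive steps tend to zero in $L^2$, uniformly in the starting index.

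Over $N$ steps, $\Delta f(x_n)$ and $A(U_n)$ change by $O(\eps N)$ in $L^2$. Sum \eqref{ptf} in groups of $N$ steps, and let $\eps\to0$ and then $N\to\infty$. For every limit process, $f(x(t))-\frac12\int_0^t\Delta f(x(s))\,ds$ is a martingale. This characterizes Brownian motion.\eop

\paragraph*{Pinned frames: The role of curvature.-}
For a pinned frame define, on $\mathbb S^2\setminus Z$,
\begin{equation}\label{b}
b=-\tfrac12(\nabla_{e_1}e_1+\nabla_{e_2}e_2).
\end{equation}
Vector fields act on functions as derivatives. Let $\omega$ be the connection form, $\nabla e_1=\omega\otimes e_2$. Then $2b=\omega(e_2)e_1-\omega(e_1)e_2$, that is, $dA(b,\cdot)=\omega/2$. The structure equation $d\omega=-\mathcal K\,dA$, with $\mathcal K$ the Gauss curvature, gives
\begin{equation}\label{div}
\mathrm{div}\,b=-\mathcal K/2=-1/2 ,
\end{equation}
\emph{whatever the frame}.

Call a defect \emph{transversal} if the radial component of $b$ has no zero in some punctured disc around it. In polar coordinates $(\rho,\varphi)$ about the defect, let $\psi$ be the angle of $e_1$ in a smooth local frame. The radial component is $\partial_\varphi\psi/(2\sin\rho)+O(1)$. Suppose that $e_1$ is the direction of a smooth vector field whose zero has invertible linearization $L$. Then $\partial_\varphi\psi\to\det L/|L(\cos\varphi,\sin\varphi)|^2\neq0$ as $\rho\to0$. So all defects are transversal when $e_1$ comes from a generic vector field, for instance the gradient of a Morse coordinate function.

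\begin{theorem}\label{T3}
Let $H<1/2$, take any pinned frame, and let $\mu$ be any weak limit of $\mu_\eps$ as $\eps\to0$.

(a) There is no nonempty open set on which $\mu$ is a positive multiple of area.

(b) If all defects are transversal, there is a compact set $\Lambda$ of zero area, depending only on the frame and invariant under the flow of $b$, with $\mu(Z\cup\Lambda)=1$.
\end{theorem}

Let $\mathcal A$ be the space of smooth functions that are constant near each defect. It is preserved by $e_1$, $e_2$ and by $Q_{jk}f=\frac12\mathrm{Hess}f(e_j,e_k)$. Working in $\mathcal A$ lets us avoid following the particle through the defects.

\begin{lemma}\label{L3}
Let $H<1/2$, $1/(1-H)<a<2$ and $N=\lfloor\eps^{-a}\rfloor$. For $f\in\mathcal A$, uniformly in $n$,
\[
\|f(x_{n+N})-f(x_n)-\eps^2N\,bf(x_n)\|_2=o(\eps^2N).
\]
\end{lemma}

\pf For an interval $[n,n')$ of any length $N\le\eps^{-2}$ define, with time indices in that interval,
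\[
S^j=\sum_l\xi^j_l,\quad I^{jk}=\sum_{l<l'}\xi^j_l\xi^k_{l'},\quad J^{jk}=\sum_l\xi^j_l\xi^k_l .
\]
Let $G$ be the covariance matrix of $N$ consecutive values of $\xi^1$. Since $H<1/2$, $\|G\|\le\sum_k|\gamma(k)|=2$. With $L$ the strictly triangular matrix of ones,
\[
\mathrm{Var}\,I^{jk}\le2\|G^{1/2}LG^{1/2}\|_{\rm HS}^2\le4\sum_{l<N}l^{2H}.
\]
Also $\E I^{jk}=\delta_{jk}(N^{2H}-N)/2$ and $\mathrm{Var}\,J^{jk}=O(N)$. Hence, in every $L^p$,
\begin{equation}\label{SIJ}
\begin{gathered}
S^j=O(N^H),\qquad J^{jk}=N\delta_{jk}+O(N^{1/2}),\\
I^{jk}=-\tfrac12N\delta_{jk}+O(N^{H+1/2}).
\end{gathered}
\end{equation}

We use an expansion of Davie's type \cite{Davie}. Write $[f]_n^{n'}=f(x_{n'})-f(x_n)$, sum over repeated indices, and set
\begin{multline*}
R_f(n,n')=[f]_n^{n'}-\eps S^ke_kf(x_n)\\-\eps^2I^{jk}e_je_kf(x_n)-\eps^2J^{jk}Q_{jk}f(x_n).
\end{multline*}
Taylor's formula gives $\|R_f(n,n+1)\|_p\le C\eps^3$, also near $Z$, because $f$ is smooth on the whole sphere. For $n<l<n'$, direct expansion gives
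\begin{align}
&R_f(n,n')-R_f(n,l)-R_f(l,n')\nonumber\\
&\quad=\eps S^k_{l,n'}\bigl\{[e_kf]_n^l-\eps S^j_{n,l}\,e_je_kf(x_n)\bigr\}\nonumber\\
&\qquad+\eps^2I^{jk}_{l,n'}[e_je_kf]_n^l+\eps^2J^{jk}_{l,n'}[Q_{jk}f]_n^l .\label{chen}
\end{align}

Put $\sigma=\eps\sqrt N\le1$. By \eqref{SIJ}, $\eps S=O(\sigma)$, while $\eps^2I$ and $\eps^2J$ are $O(\sigma^2)$. We claim that for every integer $m\ge0$, every $f\in\mathcal A$ and every $p$,
\begin{equation}\label{boot}
\|R_f(n,n+N)\|_p\le C_{f,p,m}(\sigma^3+\eps N\sigma^m).
\end{equation}
For $m=0$ this holds because $f$ is Lipschitz. Assume it for $m$, and apply it with exponent $2p$ to $e_kf$, $e_je_kf$ and $Q_{jk}f$. The braces in \eqref{chen} are then $O(\sigma^2+\eps N\sigma^m)$, and the last two increments are $O(\sigma+\eps N\sigma^m)$. By H\"older's inequality the right side of \eqref{chen} has norm at most
\[
C\bigl(\eps^3N^{3/2}+\eps^{m+2}N^{(m+3)/2}\bigr).
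\]
Bisect the interval repeatedly, down to single steps. Both powers of $N$ exceed one, so the contributions of successive generations decrease geometrically. The single steps contribute $O(\eps^3N)$. This proves \eqref{boot} for $m+1$.

Now take $N=\lfloor\eps^{-a}\rfloor$. Then $\sigma\le\eps^{1-a/2}$, so a large fixed $m$ gives $R_f=O(\sigma^3)=o(\eps^2N)$. Moreover $\eps N^H=o(\eps^2N)$, since $a(1-H)>1$. By \eqref{SIJ}, the remaining terms equal $\eps^2N(Q_{jj}f-\frac12e_je_jf)(x_n)+o(\eps^2N)$. The expression in parentheses is $bf$.\eop

\noindent\emph{Proof of Theorem \ref{T3}.} Take expectations in Lemma \ref{L3}, let $n\to\infty$ using Theorem \ref{T1}, and then let $\eps\to0$. This gives
\begin{equation}\label{stat}
\int bf\,d\mu=0\qquad(f\in\mathcal A).
\end{equation}
Suppose that $\mu=c\,dA$ on an open set $O$, with $c>0$. For smooth $f$ with compact support in $O\setminus Z$, integration by parts and \eqref{div} turn \eqref{stat} into $\frac c2\int f\,dA=0$. This is absurd, which proves (a).

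For (b), choose disjoint discs of radius $\rho_0$ about the defects in which $b\rho$ has constant sign. Take $f=g(\rho)$, with $g'\ge0$ compactly supported in $(0,\rho_0)$. Then \eqref{stat} shows that the punctured discs have no mass. So the restriction $\mu'$ of $\mu$ to $\mathbb S^2\setminus Z$ is supported in the compact complement $\mathcal C$ of the open discs.

Cut off $b$ near $Z$ to obtain a smooth field $\tilde b$, equal to $b$ near $\mathcal C$, with flow $\Phi_t$. By \eqref{stat}, $\int\tilde bf\,d\mu'=0$ for all smooth $f$. Applying this to $f\circ\Phi_t$ shows that $\mu'$ is invariant. Its support therefore lies in the compact invariant set
\[
\Lambda=\{x:\Phi_t(x)\in\mathcal C\text{ for all }t\in\mathbb R\}.
\]
By \eqref{div}, $\mathrm{area}(\Lambda)=\mathrm{area}(\Phi_t\Lambda)=e^{-t/2}\mathrm{area}(\Lambda)$. Thus $\Lambda$ has zero area.\eop

\paragraph*{Distribution of the polar angle in the spherical frame.-}
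For $e_1=\hat{\boldsymbol\theta}$ we have $b=\frac12\cot\theta\,\hat{\boldsymbol\theta}$, and $\Lambda$ is the equator. In this frame the limit law can be found for every $H\ne1/2$. Define
\begin{equation}\label{F}
F_H(x)=\Prob(B_H\text{ reaches }x-\pi\text{ before }x),\quad0<x<\pi .
\end{equation}

\begin{theorem}\label{T4}
Take $e_1=\hat{\boldsymbol\theta}$ and let $\eps\to0$.

(a) If $H<1/2$, then under $\mu_\eps$ the variable $\eps^{2H-1}(\theta-\pi/2)$ converges, in law and in all moments, to a centered Gaussian of variance $2^{2H-1}\Gamma(2H+1)$.

(b) If $H>1/2$, then $\mu_\eps(\theta\le x)\to F_H(x)$ at every continuity point of $F_H$.
\end{theorem}

\pf Write $a_n=\eps\xi^1_n$, $q_n=(\eps\xi_n^2)^2/2$ and $s_n=\eps|\xi_n|$. Define $K_n$ by $\theta_{n+1}=\theta_n+a_n+K_n$; then $|K_n|\le2s_n$. Dropping the index, \eqref{rule} gives
\[
\cos\theta'=\cos\theta\cos s-a\sin\theta\,\frac{\sin s}{s}.
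\]
Both $\cos s$ and $(\sin s)/s$ are smooth functions of $s^2=a^2+2q$. Hence, for small $s$,
\[
\int_{\theta+a}^{\theta'}\sin t\,dt=\cos(\theta+a)-\cos\theta'=q[\cos\theta+O(s)].
\]
The integral equals $K[\sin\theta+O(s)]$. If $\theta\le\pi/4$, then $K\ge0$: this is obvious when $\theta+a<0$, and otherwise follows from the sign of the integral. We conclude that for each $\delta>0$ and all sufficiently small $s$,
\begin{equation}\label{K}
\begin{aligned}
K&=q[\cot\theta+O_\delta(s)]&&\text{if }\delta\le\theta\le\pi-\delta,\\
K&\ge q/2&&\text{if }\theta\le\pi/4,\\
K&\le-q/2&&\text{if }\theta\ge3\pi/4 .
\end{aligned}
\end{equation}

\emph{(a)} Let $y_n=\theta_n-\pi/2$ and $\kappa=\E q_n=\eps^2/2$. Let $Y$ and $V$ be the stationary solutions of
\begin{align*}
Y_{n+1}&=(1-\kappa)Y_n+a_n,\\
V_{n+1}&=(1-\kappa)V_n+(\kappa-q_n)Y_n .
\end{align*}
The Gaussian sequence $Y$ is a discrete fractional Ornstein-Uhlenbeck process \cite{CKM}. Substituting $\lambda=\kappa t$ and using dominated convergence,
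\begin{align}
\E Y_n^2&=\eps^2\int_{-\pi}^{\pi}\frac{\hat\gamma(\lambda)\,d\lambda}{|1-(1-\kappa)e^{i\lambda}|^2}
\sim\frac{\eps^2c_H}{\kappa^{2H}}\int_{\mathbb R}\frac{|t|^{1-2H}dt}{1+t^2}\nonumber\\
&=2^{2H-1}\Gamma(2H+1)\,\eps^{2-4H}.\label{varY}
\end{align}
The sequence $q$ is independent of $Y$ and has the summable covariance $2\kappa^2\gamma(k)^2$. Hence $\E V_n^2\le C\kappa\,\E Y_n^2=O(\eps^2)$.

Fix $\tau>0$ with $3\tau<2H$ and $5\tau<2(1-2H)$. Let $n\ge L=\lceil\eps^{-3}\rceil$. Consider the event that, throughout $n-L\le k\le n$,
\[
|\xi_k|\le\eps^{-\tau},\quad|Y_k|\le\eps^{1-2H-\tau},\quad|V_k|\le\eps^{1-\tau},
\]
and any $\lceil\eps^{-2}\rceil$ consecutive $q_k$ sum to at least $1/4$. Such a sum has mean at least $1/2$ and standard deviation $O(\eps)$. All these variables are Gaussian polynomials of degree at most three. By high moments and a union bound, the event fails with probability smaller than any power of $\eps$.

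Work on this event, and put $W=Y+V$ and $D=y-W$. The recursions give
\[
D_{k+1}=D_k+K_k+q_kW_k-(q_k-\kappa)V_k .
\]
If $|y_k|\le\pi/4$, then by \eqref{K}
\[
K_k+q_kW_k=-q_k\bigl[\tan y_k-\tan W_k+O(|W_k|^3+s_k)\bigr],
\]
and $\tan y_k-\tan W_k$ equals $D_k$ times a number in $[1,2]$. If $|y_k|>\pi/4$, then $1/2\le|D_k|\le2$. In that case $K_k+q_kW_k$ is $o(1)$, has the sign opposite to $D_k$, and has modulus at least $q_k/4$. In both cases
\[
|D_{k+1}|\le(1-q_k/8)|D_k|+C\eps^2\varrho,
\]
where $\varrho=\eps^{3(1-2H)-5\tau}+\eps^{1-3\tau}=o(\eps^{1-2H})$. Iteration gives $|D_n|\le Ce^{-c/\eps}+C\varrho$.

The complementary event contributes negligibly to every moment, since $|D_n|\le\pi/2+|W_n|$. Thus $\|y_n-Y_n\|_p=o(\eps^{1-2H})$ for every $p$, uniformly in $n\ge L$. Let $n\to\infty$ and use \eqref{varY}.

\emph{(b)} We read the walk backward in time, as in the classical duality between reflecting and absorbing barriers \cite{Siegmund}. Fix $T<\infty$ and a small $\delta<x/3$. Over the $\lceil T\eps^{-1/H}\rceil$ steps before time $n$, the sum $\sum s_k^2$ has mean $O(\eps^{2-1/H})$, which tends to zero. By \eqref{K}, $K_k\le C_\delta s_k^2$ whenever $\theta_k\ge\delta$ and $s_k$ is small. So, with probability tending to one uniformly in $n$, all these steps are shorter than $\delta$, and the positive parts of the $K_k$ with $\theta_k\ge\delta$ sum to at most $\delta$.

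The sums $A_j=a_{n-1}+\dots+a_{n-j}$ have the joint law of $B_H(j\eps^{1/H})$, and
\[
\theta_{n-j}=\theta_n-A_j-\sum_{l=1}^jK_{n-l}.
\]
Suppose that for some $J\le T\eps^{-1/H}$,
\begin{equation}\label{exit}
\max_{j\le J}A_j\le x-3\delta,\qquad A_J<x-\pi-\delta .
\end{equation}
We show that $\theta_n\le x$. Assume instead that $\theta_n>x$. If $j\le J$ and $\theta_{n-l}\ge\delta$ for all $l\le j$, then $\theta_{n-j}\ge x-A_j-\delta\ge2\delta$. If $j<J$, this implies $\theta_{n-j-1}\ge\delta$. By induction $\theta_{n-J}\ge x-A_J-\delta>\pi$, which is impossible.

A continuous path that reaches $x-3\delta-\pi$ before $x-3\delta$, and before time $T$, satisfies \eqref{exit} on all sufficiently fine grids. Letting $n\to\infty$, $\eps\to0$ and $T\to\infty$ gives
\[
\liminf_{\eps\to0}\mu_\eps(\theta\le x)\ge F_H(x-3\delta).
\]
The process $B_H$ is symmetric and leaves every bounded interval. The same argument for $\pi-\theta$ therefore gives $\liminf\mu_\eps(\theta\ge x)\ge1-F_H(x+3\delta)$ for small $\delta$. Since $x$ and $\delta$ are arbitrary, (b) follows.\eop

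Part (b) determines the strength of the accumulation at the poles. Molchan \cite{Molchan} proved that $p(u)=\Prob(\max_{[0,1]}B_H<u)=u^{1/H-1+o(1)}$ as $u\to0$; sharp forms are given in Refs.~\cite{Monch,HN}. For $x<\pi/2$, self-similarity gives
\begin{align*}
F_H(x)&\le p(xt^{-H})+\Prob\bigl(\min\nolimits_{[0,t]}B_H\le-\pi/2\bigr),\\
F_H(x)&\ge p(xT^{-H})-\Prob\bigl(\max\nolimits_{[0,T]}|B_H|\le\pi\bigr).
\end{align*}
The last terms are at most $Ce^{-ct^{-2H}}$, by Gaussian concentration, and $Ce^{-cT}$, by the small-ball bound of Ref.~\cite{MR}. Taking $t^{-2H}=T=\log^2x$ yields
\begin{equation}\label{cap}
F_H(x)=x^{1/H-1+o(1)}\qquad(x\to0).
\end{equation}
This is the exit exponent predicted by Majumdar, Rosso and Zoia \cite{MRZ}. Here it gives the limiting mass of a polar cap of radius $x$, whose equilibrium mass is about $x^2/4$.

\section{Comparison of the strategies.-}
For the spherical frame with $H<1/2$, Theorem \ref{T4}(a) and \eqref{units} give
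\begin{equation}
\mathrm{Var}\,\theta\sim\Gamma(2H+1)\left(\frac{D_H\Delta t^{2H}}{r^2}\right)^{1-2H}.
\end{equation}
The kurtosis tends to $3$. This is consistent with the values $3.07$, $3.01$, $2.90$ and $2.67$ reported in Ref.~\cite{VS} for $H=0.1,\dots,0.4$, since the small parameter $\eps^{1-2H}$ tends to one as $H\to1/2$. The width of the equatorial belt is set by the time step and vanishes with it. The belt is produced by the drift \eqref{b}, which acts over the whole sphere. Between flat walls there is no such drift, and simulations show a profile that survives the continuum limit \cite{Vojta}.

For $H>1/2$ the analogy with walls is exact. The proof of Theorem \ref{T4}(b) applies unchanged to the fractional walk reflected in $[0,\pi]$, where $K_n$ vanishes away from the walls and points inward at them. The two models thus have the same limit law $F_H$, which does not depend on $D_H$ or $r$.

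For the Frenet-Serret frame, Theorem \ref{T2} gives, at times $t=n\Delta t$ with $n$ of order $\eps^{-2}$,
\begin{equation}
\langle x_n\cdot x_0\rangle\simeq e^{-2D_{\rm eff}t/r^2},\qquad D_{\rm eff}=D_H\Delta t^{2H-1}.
\end{equation}
The relaxation is exponential on this scale for every $H$. At fixed numerical values of $D_H$ and of $\Delta t<1$, the relaxation time increases with $H$, as observed in Ref.~\cite{VS}. To leading order this dependence comes entirely from the step size. In the unbounded plane, \eqref{white} shows that the mean squared displacement is exactly $2\eps^2n$.

Finally, \eqref{erg} shows that the walk \eqref{rule} is ergodic at every fixed step size. The weak ergodicity breaking described in Ref.~\cite{VS} can therefore only be a finite-time effect in this model. It may be very long lived: Lemma \ref{L2} uses rare steps and gives no useful bound as $\eps\to0$.

\paragraph*{Concluding remarks.-}
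Two identities separate the navigation strategies. In the Frenet-Serret frame, the rotational symmetry of the noise makes the displacements exactly uncorrelated, Eq.~\eqref{white}, and the motion becomes Brownian. In a pinned frame, antipersistent noise leaves a drift that contracts area at a rate fixed by the curvature, Eq.~\eqref{div}. No choice of coordinates removes this contraction.

Some cases are not covered. For $H>1/2$ we have identified the limit law only in the spherical frame. Theorem \ref{T2} is proved only without walls, and Theorem \ref{T1} does not treat wall rules that fail to preserve the Liouville measure. A body frame carried by parallel transport, instead of being aligned with the trajectory, defines a different process, related to that of Ref.~\cite{BC}.

\begin{thebibliography}{99}
\bibitem{HF} F. H\"ofling and T. Franosch, Rep. Prog. Phys. \textbf{76}, 046602 (2013).
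\bibitem{MvN} B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. \textbf{10}, 422 (1968).
\bibitem{VS} A. Vald\'es G\'omez and F. J. Sevilla, arXiv:2210.04414.
\bibitem{WV} A. H. O. Wada and T. Vojta, Phys. Rev. E \textbf{97}, 020102(R) (2018).
\bibitem{Gug} T. Guggenberger, G. Pagnini, T. Vojta, and R. Metzler, New J. Phys. \textbf{21}, 022002 (2019).
\bibitem{Vojta} T. Vojta, S. Halladay, S. Skinner, S. Janu\v{s}onis, T. Guggenberger, and R. Metzler, Phys. Rev. E \textbf{102}, 032108 (2020).
\bibitem{Hairer} M. Hairer, Ann. Probab. \textbf{33}, 703 (2005).
\bibitem{Varvenne} M. Varvenne, arXiv:1709.06413.
\bibitem{BC} F. Baudoin and L. Coutin, Electron. J. Probab. \textbf{13}, 1120 (2008).
\bibitem{Cont} R. Cont, arXiv:2608.12225.
\bibitem{GS} J. R. Gomez-Solano and F. J. Sevilla, arXiv:2001.04015.
\bibitem{GM} G. A. Gottwald and I. Melbourne, Proc. R. Soc. A \textbf{469}, 20130201 (2013).
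\bibitem{Kelly} D. Kelly, Ann. Appl. Probab. \textbf{26}, 425 (2016).
\bibitem{LT} Y. Liu and S. Tindel, arXiv:1703.03625.
\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures} (AMS, Providence, 1998).
\bibitem{PW} M. Peligrad and W. B. Wu, Ann. Probab. \textbf{38}, 2009 (2010).
\bibitem{Gordin} M. I. Gordin, Soviet Math. Dokl. \textbf{10}, 1174 (1969).
\bibitem{Kushner} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes} (MIT Press, Cambridge, 1984).
\bibitem{Davie} A. M. Davie, Appl. Math. Res. Express \textbf{2007}, abm009.
\bibitem{CKM} P. Cheridito, H. Kawaguchi, and M. Maejima, Electron. J. Probab. \textbf{8}, no. 3 (2003).
\bibitem{Siegmund} D. Siegmund, Ann. Probab. \textbf{4}, 914 (1976).
\bibitem{Molchan} G. M. Molchan, Commun. Math. Phys. \textbf{205}, 97 (1999).
\bibitem{Monch} C. M\"onch, arXiv:2607.21374.
\bibitem{HN} E. Hashorva and S. Novikov, arXiv:2612.33510.
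\bibitem{MR} D. Monrad and H. Rootz\'en, Probab. Theory Relat. Fields \textbf{101}, 173 (1995).
\bibitem{MRZ} S. N. Majumdar, A. Rosso, and A. Zoia, Phys. Rev. Lett. \textbf{104}, 020602 (2010).
\end{thebibliography}

\end{document}
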